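\documentclass[aps,preprint,prd]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Neutrino mass mechanisms in the minimal 3-3-1 model: An analysis to all orders.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minimal 3-3-1 model has a cutoff $\Lambda$ of a few TeV, so a mechanism for light neutrinos must control every operator that its symmetries allow. In this paper we classify the neutrino mass operators of the model with three scalar triplets to all orders. The known $Z_3$ and $Z_4$ mechanisms both turn out to allow a dimension-7 operator, which gives masses of order MeV or larger. We then prove that no other exact symmetry can replace them at acceptable cost. If one makes the neutrinos light but massive with couplings of order one, the potential leaves a pseudoscalar whose mass and decay constant obey $m_AF\lesssim 12\,\Lambda m_\nu$. Finally, we show that a symmetry broken only by the cubic scalar coupling $f$ gives $m_\nu\sim (f/\Lambda)^p v_\eta^2/\Lambda$, with a power $p$ that is protected to all orders. For $p=7$, $f\approx130$ GeV and $\Lambda=5$ TeV this yields the atmospheric mass scale with no new field below the cutoff, no small coupling in the neutrino sector and a pseudoscalar near 1 TeV.
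\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

The minimal version of the $SU(3)_C\otimes SU(3)_L\otimes U(1)_N$ (3-3-1) gauge models dates from 1992~\cite{ppf}. It was later found to lose perturbativity at 4--5 TeV~\cite{landau}. Recent studies move this limit to about 8.5 TeV~\cite{barela}, or raise it by adding matter~\cite{doff,morisi}, but it stays far below the usual seesaw scale. With such a cutoff the Weinberg operator gives GeV neutrino masses unless its coefficient is near $10^{-10}$. Generating a small mass radiatively~\cite{radiative} does not by itself remove this operator. One may attribute the small coefficient to an approximate lepton number~\cite{simple}, or trade it for a singlet with a vacuum expectation value (VEV) of some tens of MeV~\cite{montero}.

In 2014 Pires~\cite{review} reviewed two mechanisms designed for this situation. In the first, a $Z_3$ symmetry is meant to postpone neutrino masses to dimension 11~\cite{truly}. In the second, a $Z_4$ symmetry and right-handed neutrinos combine two seesaw mechanisms and give $m_\nu\propto f^2v_\rho^2v_\chi^2/M^5$, where $f\approx1$ GeV is the cubic scalar coupling and $M\approx5$ TeV~\cite{caetano}.

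In this work we classify all the mass operators and find that neither mechanism is protected. We prove an inequality that extends this failure to arbitrary exact symmetries, and we give a protected mechanism that uses only the three triplets. The closest earlier analysis is that of Bonnet, Hernandez, Ota and Winter~\cite{bonnet} for two Higgs doublets. They listed the operators through dimension 9, noticed that their discrete symmetries can leave an accidental Goldstone boson, and considered a soft term to lift it. The suppression by powers of a symmetry breaking parameter is the idea of Froggatt and Nielsen~\cite{fn}. To our knowledge, the general inequality and the mechanism built on the cubic coupling of the 3-3-1 model are new.

\section{Neutrino mass operators in the minimal 3-3-1 model.}
\label{sec2}

The leptons and scalars are
\be
\psi_a=(\nu_a,e_a,e_a^c)_L^T\sim(1,3,0),\quad \eta\sim(1,3,0),\quad \rho\sim(1,3,1),\quad \chi\sim(1,3,-1),
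\ee
where $a=1,2,3$. We use two-component notation for the leptons. The VEV's are
\be
\langle\eta\rangle=(v_\eta,0,0)^T,\qquad \langle\rho\rangle=(0,v_\rho,0)^T,\qquad \langle\chi\rangle=(0,0,v_\chi)^T,
\label{vevs}
\ee
with $v^2\equiv v_\eta^2+v_\rho^2=(174\mbox{ GeV})^2$ and $v<v_\chi<\Lambda$. The quarks $Q_3\sim(3,3,2/3)$ and $Q_i\sim(3,3^*,-1/3)$, $i=1,2$, and the charged leptons get their masses from
\be
\bar Q_3(\eta u_R+\rho d_R+\chi J_{3R})+\bar Q_i(\rho^*u_R+\eta^*d_R+\chi^*J_{jR})
+\frac{y^e_{ab}}{\Lambda}(\rho^\dagger\psi_a)(\chi^\dagger\psi_b)+H.c.,
\label{yukawa}
\ee
where the quark Yukawa matrices are implicit. We will need three gauge singlets and three ratios,
\begin{gather}
D=\epsilon^{ijk}\eta_i\rho_j\chi_k,\qquad \ell_a=\eta^\dagger\psi_a,\qquad \ell'_a=\epsilon^{ijk}\psi_{ai}\rho_j\chi_k,\\
x=\frac{v_\eta}{\Lambda},\qquad y=\frac{v_\rho v_\chi}{\Lambda^2},\qquad \delta=xy .
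\end{gather}
In the vacuum $D=\Lambda^3\delta$, $\ell_a=v_\eta\nu_a$ and $\ell'_a=v_\rho v_\chi\nu_a$.

Consider any gauge invariant operator that reduces in the vacuum to $\nu_a\nu_b$ times a monomial in the neutral scalars. Let $n_\eta$ be the number of fields $\eta$ minus the number of fields $\eta^*$ in it, and define $n_\rho$ and $n_\chi$ likewise. Under the $SU(3)_L$ transformation $\mbox{diag}(t_1,t_2,t_3)$ this term is multiplied by $t_1^{n_\eta+2}t_2^{n_\rho}t_3^{n_\chi}$. This must equal one whenever $t_1t_2t_3=1$, so that
\be
n_\eta+2=n_\rho=n_\chi\equiv k .
\label{class}
\ee
We call the integer $k$ the class of the operator. An operator of class $k$ contains at least $|k-2|+2|k|$ scalars. For every $k$ this minimum is reached, by
\be
O_k=\begin{cases}\ell_a\ell_b\,(D^\dagger)^{-k},\\ \ell_a\ell'_b,\\ \ell'_a\ell'_b\,D^{k-2},\end{cases}
\qquad
m_k=\begin{cases}\Lambda x^2\delta^{-k}, & k\le0,\\ \Lambda xy, & k=1,\\ \Lambda y^2\delta^{k-2}, & k\ge2 .\end{cases}
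\label{tower}
\ee
Here $m_k$ is the mass scale that $O_k$ generates when it is divided by the appropriate power of $\Lambda$. Any other operator of class $k$ has the same net field content as $O_k$. Its contribution differs only by a constant and by powers of $v_\eta^2/\Lambda^2$, $v_\rho^2/\Lambda^2$ and $v_\chi^2/\Lambda^2$. Thus Eq.~(\ref{tower}) is complete. The lowest operators are $O_0$, $O_1$, $O_2$ and $O_{-1}$, of dimensions 5, 6, 7 and 8.

The operator $O_2$ is known from the version with two triplets~\cite{reduced,simple}. It is equally present when $\eta$ is included, and it spoils both mechanisms of Ref.~\cite{review}.

In the first mechanism, $\psi$, $\rho$ and $\chi$ have $Z_3$ charge $1$ and $\eta$ has charge $-1$. Then $O_k$ has charge $k+1$, so $O_2$ and $O_{-1}$ are allowed. The example given there has $v_\eta=100$ GeV, $v_\rho=10$ GeV, $v_\chi=1$ TeV and $\Lambda=5$ TeV, for which
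\be
m_2=\frac{v_\rho^2v_\chi^2}{\Lambda^3}=0.8\mbox{ MeV},
\ee
in place of the intended 0.1 eV. No other choice of charges helps. The proposed dimension-11 operator is $\ell_a\ell_bD^2$, which is of class 2, so every symmetry that allows it also allows $O_2$.

In the second mechanism, $\psi$ and $\eta$ (there called $\phi$) have $Z_4$ charge 2, while $\rho$ and $\chi$ have charge 3. Then $\ell$, $\ell'$ and $D$ are all invariant, and every class is allowed. Making $v_\eta$ small suppresses $m_0$ and $m_1$, but not $m_2$. The example given there corresponds to $v_\rho=174$ GeV and $v_\chi=707$ GeV in our normalization, and has $m_2=0.12$ GeV in place of the intended 3.4 eV. The original version~\cite{caetano} imposes lepton number and breaks it with a singlet $\sigma$ at the TeV scale. It allows $\sigma O_2$, with a similar result.

\section{Neutrino mass mechanisms based on exact symmetries.}
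\label{sec3}

Let $G$ be any group of exact internal symmetries that commutes with the gauge group. It may be discrete or continuous, abelian or not, and it may act on the families in any way. Since $\eta$, $\rho$ and $\chi$ are inequivalent gauge multiplets, each of them can only acquire a phase. Let $n$ be the smallest positive integer for which $D^n$ is invariant, with $n=\infty$ if there is none.

By Eq.~(\ref{class}), $O_{k+1}$ transforms as $O_kD$. Hence, if $O_k$ is allowed with some flavor matrix, so are $O_{k\pm n}$ with the same matrix. If no class is allowed, the Majorana masses vanish to all orders. Otherwise, we denote by $m_\nu$ the largest neutrino mass and define $h$ by
\be
m_\nu=h\,\max\{m_k:\ \mbox{class $k$ is allowed}\}.
\label{hdef}
\ee
The symmetry explains the size of $m_\nu$ only if $h$ is not very small. A tiny $h$ means that an allowed operator has a tiny coefficient, or that its contribution is canceled.

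For $n=1$ all classes are allowed together. One of $v_\eta^2$ and $v_\rho^2$ is at least $v^2/2$, so
\be
\frac{m_\nu}{h}\ge\max(m_0,m_2)\ge\frac{v^2v_\chi^2}{2\Lambda^3}.
\label{n1}
\ee
This is 1 GeV for $v_\chi=3$ TeV and $\Lambda=5$ TeV. If $v_\eta$ or $v_\rho$ vanishes, only $m_2$ or $m_0$ survives. Then, for any $n$, the mass is zero or obeys the same bound. From now on we take $\delta\neq0$ and $n\ge2$.

For finite $n$ we choose an allowed class with $1\le k\le n$. If $k=1$, we have $m_1=\Lambda\delta\ge\Lambda\delta^{n/2}$. If $k\ge2$, the class $k-n\le0$ is also allowed, and Eq.~(\ref{tower}) gives
\be
m_k\,m_{k-n}=\Lambda y^2\delta^{k-2}\cdot\Lambda x^2\delta^{n-k}=\Lambda^2\delta^n .
\label{product}
\ee
In both cases,
\be
m_\nu\ge h\,\Lambda\,\delta^{n/2}.
\label{lower}
\ee
Equality holds for even $n$, $k=1+n/2$ and $x=y$. A large $n$ can therefore suppress the neutrino mass.

The same $n$, however, controls the scalar potential. The argument that led to Eq.~(\ref{class}) now gives $n_\eta=n_\rho=n_\chi$. Thus the potential of the neutral fields depends on their three phases $\theta_i$ only through the sum $\theta=\arg D$. The first allowed term that contains $\theta$ is $c\,D^n/\Lambda^{3n-4}+H.c.$ Shifting $\theta$ to the minimum, we have
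\be
V=W(v_\eta^2,v_\rho^2,v_\chi^2)-2|c|\,\Lambda^4\delta^n\cos n\theta ,
\label{potential}
\ee
where $W$ collects the terms without $\theta$, and higher harmonics are suppressed by further powers of $\delta^n$. Two combinations of phases are absorbed by $Z$ and $Z'$. The orthogonal one has $\theta_i\propto v_i^{-2}$, and its kinetic term is $\sum_iv_i^2(\partial\theta_i)^2=\frac12F^2(\partial\theta)^2$, with
\be
\frac{2}{F^2}=\frac1{v_\eta^2}+\frac1{v_\rho^2}+\frac1{v_\chi^2}.
\label{F}
\ee
The pseudoscalar $A=F\theta$ then has
\be
m_AF=\sqrt{2|c|}\;\Lambda^2\,n\,\delta^{n/2}.
\ee

Equation~(\ref{lower}) requires $n\ge n_0\equiv2\ln(m_\nu/h\Lambda)/\ln\delta$. The function $n\delta^{n/2}$ decreases for $n>2/\ln(1/\delta)$, and this range includes $n_0$ whenever $m_\nu<h\Lambda/e$. We may therefore replace $n$ by $n_0$, and obtain
\be
m_AF\le\frac{\sqrt{2|c|}}{h}\;n_0\,\Lambda\,m_\nu .
\label{bound}
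\ee
For $n=\infty$ the potential gives $m_A=0$, so the inequality holds as well. This is the first main result of this paper. Apart from the coefficients $c$ and $h$, it makes no reference to the group or to the charges.

Let us take $\Lambda=5$ TeV, $m_\nu=0.1$ eV and $h\le1$. Since $\delta\le v^2/2\Lambda^2=6.1\times10^{-4}$, we have $n_0<8.6$ and
\be
m_AF\lesssim6\times10^{-6}\,\frac{\sqrt{|c|}}{h}\mbox{ GeV}^2 .
\label{number}
\ee
For $v_\eta=v_\rho$ we have $F\approx123$ GeV, so $m_A\lesssim50$ eV when $c$ and $h$ are of order one. Conversely, $m_A>100$ GeV would need $h\lesssim5\times10^{-10}\sqrt{|c|}$. This is close to the tuning that the Weinberg operator needs with no symmetry at all.

One might try to raise $m_A$ by lowering $F$, that is, by making $u=\min(v_\eta,v_\rho)$ small. Let $H$ be the corresponding radial mode, and put $t=u^2$. At a stationary point its diagonal mass term is $m_H^2=2t\,\partial_t^2V$. The last term of Eq.~(\ref{potential}) is negative and proportional to $t^{n/2}$, so for $n\ge2$ it cannot increase this quantity. Hence $m_H^2\le4\lambda u^2$, where $\lambda=\frac12\partial_t^2W$ is the quartic coupling. Equation~(\ref{F}) gives $u\le\sqrt{3/2}\,F$. The lowest eigenvalue of a symmetric matrix does not exceed any diagonal entry, so the lightest neutral scalar obeys
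\be
m_{\rm min}^2\le m_Am_H\le\sqrt{6\lambda}\;m_AF .
\ee
With couplings of order one, the potential thus leaves a state below about 4 MeV for every ratio $v_\eta/v_\rho$.

With the Yukawa couplings of Eq.~(\ref{yukawa}), $A$ is the boson of the Peccei--Quinn symmetry identified by Pal~\cite{pal}. QCD then adds about $(76\mbox{ MeV})^4$ to $m_A^2F^2$~\cite{chi}, which gives $m_A\approx50$ keV for $F=123$ GeV. This is the Weinberg--Wilczek axion~\cite{ww}, long excluded by meson decays and beam dumps~\cite{axion}. If $u$ is so small that both $H$ and $A$ are much lighter than the $Z$, the decay $Z\to HA$ adds half the width of a neutrino species, which LEP excludes~\cite{lep}.

Dirac neutrinos behave in the same way. With a light singlet fermion $N$, Eq.~(\ref{class}) becomes $n_\eta+1=n_\rho=n_\chi=k$. The lowest operators are $N\ell\,(D^\dagger)^{-k}$ for $k\le0$ and $N\ell'D^{k-1}$ for $k\ge1$, with mass scales $\Lambda x\delta^{-k}$ and $\Lambda y\delta^{k-1}$. For $1\le k\le n$ the product of the scales of classes $k$ and $k-n$ is again $\Lambda^2\delta^n$, and Eq.~(\ref{bound}) follows.

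The derivation is also unaffected by further fields without VEV's, provided $G$ does not mix them with the three triplets. Postponing the Landau pole with such fields does not help. Even for $\Lambda=10^3$ TeV and $v_\chi\ge3$ TeV, the right side of Eq.~(\ref{n1}) exceeds 100 eV, and that of Eq.~(\ref{bound}) is about $6\times10^{-4}\sqrt{|c|}/h$ GeV$^2$.

The conclusion is stronger if $G$ has no QCD anomaly, as is required of a discrete gauge symmetry~\cite{ir} without extra anomaly cancellation. Suppose that the quarks are massive through the renormalizable terms of Eq.~(\ref{yukawa}). The three rows of their mass matrix $M_q$ that come from $Q_3$ are proportional to $\eta^0$, $\rho^0$ and $\chi^0$. The six rows that come from $Q_i$ are proportional to the conjugates. Thus $\det M_q\propto D(D^*)^2$. Let an element of $G$ act on the quarks by $U_L$ and $U_R$, and multiply $D$ by $e^{i\alpha}$. Invariance of $\bar q_LM_qq_R$ implies
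\be
e^{-i\alpha}=\det U_L/\det U_R .
\ee
The right side equals one precisely when the element has no QCD anomaly. An anomaly-free $G$ therefore has $n=1$, and either Eq.~(\ref{n1}) holds or the Majorana masses vanish.

For such a group we can also treat the scalar sextet $S\sim(1,6,0)$. We take $\langle S_{23}\rangle=z\Lambda$ and no independent VEV for $S_{11}$. The monomials in the potential now have the field content of $D^aR^b$, with $R=\rho^TS^*\chi$, and the mass operators have that of $O_0D^aR^b$. Since $D$ is invariant, the $G$ charge depends only on $b$. Let $n_S$ be the order of the charge of $R$, and put $\xi=\max(x,y)$. If $n_S=\infty$, the phase of $S$ has no potential. Otherwise, every term that depends on it has $|b|\ge n_S$ and is at most of size
\be
\Lambda^4x^{|a|}y^{|a+b|}z^{|b|}\le\Lambda^4(\xi z)^{n_S}.
\ee
On the other hand, if any Majorana mass is allowed, one is allowed with $|b|\le n_S/2$ and any $a$. For $y\ge x$ we build it from $O_2$ and powers of $R$ or $R^\dagger$. For $x>y$ we use $O_0$, powers of $\epsilon^{ijk}\epsilon^{lmn}\eta_i\eta_lS_{jm}S_{kn}$ and at most one factor $\epsilon^{ijk}\eta_i\chi_j(S\chi^*)_k$, or their conjugates. In either case $m_\nu\gtrsim h\Lambda\xi^2(v_\chi/\Lambda)^2(\xi z)^{n_S/2}$. Up to combinatorial factors, the barrier along the phase of $S$ then obeys
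\be
\Delta V\lesssim\left(\frac{m_\nu\Lambda^3}{h\,\xi^2v_\chi^2}\right)^2 .
\ee
This is about $(40\mbox{ MeV})^4/h^2$ for $\xi=0.03$, $v_\chi=3$ TeV and $\Lambda=5$ TeV. Once more there is a light pseudoscalar, this time in the multiplet that gives mass to the charged leptons.

\section{A neutrino mass mechanism with a softly broken symmetry.}
\label{sec4}

We return to the three triplets. The only gauge invariant operators of dimension below four are $\eta^\dagger\eta$, $\rho^\dagger\rho$, $\chi^\dagger\chi$ and $D$. Any symmetry can therefore be softly broken by just one term,
\be
V_{\rm soft}=-fD+H.c.,
\label{soft}
\ee
where we take $f>0$ and write $\kappa=f/\Lambda$. This term makes $A$ heavy. We now show that it can do so while the neutrinos stay light.

The interactions in Eq.~(\ref{yukawa}) conserve two useful charges. The first, $K$, is $1/3$ for every $SU(3)_L$ triplet, $-1/3$ for every antitriplet and zero for singlets. It counts the net number of $\epsilon$ tensors in an operator. The second is the part ${\cal L}$ of lepton number, $L={\cal L}+\frac{4}{\sqrt3}T_8$, that commutes with the gauge group:
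\be
\begin{array}{c|cccccccc}
 &\ \psi\ &\ \eta,\rho\ &\ \chi\ &\ Q_3\ &\ Q_i\ &\ J_{3R}\ &\ J_{iR}\ &\ u_R,d_R\\ \hline
{\cal L}&\frac13&-\frac23&\frac43&-\frac23&\frac23&-2&2&0
\end{array}
\ee
We have $(K,{\cal L})=(1,0)$ for $D$ and $(K,{\cal L})=(k,2)$ for $O_k$. For a positive integer $p$ we impose the $U(1)$ symmetry generated by
\be
X=K+\frac p2\,{\cal L},
\ee
broken only by terms of dimension three with one unit of charge. Below the cutoff this means Eq.~(\ref{soft}) alone. Lepton number is not imposed, and all operators allowed by $X$ are included. Adding $(p/2)N$ to $X$, which is a gauge transformation, brings the charges to the form
\be
X(\psi)=X(\rho)=X(\chi)=\frac{p+2}{6},\qquad X(\eta)=\frac{1-p}{3}.
\ee
For $p=4$ they are $1$ and $-1$, and they reduce modulo 3 to those of Ref.~\cite{truly}.

Since $X(D)=1$, the theory is formally invariant if $f$ is given the charge $-1$. The coefficients of the effective Lagrangian are power series in $f$ and $f^*$, because $f$ multiplies a superrenormalizable term. An operator of charge $j$ thus carries at least $|j|$ powers of $\kappa$, at any loop order. In particular $f$ is renormalized multiplicatively, and $f\ll\Lambda$ is stable. As $X(O_k)=k+p$, the full neutrino mass matrix is
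\be
M_\nu=\sum_{k=-\infty}^{\infty}h_k\,\kappa^{|k+p|}\,m_k ,
\label{sum}
\ee
where the $h_k$ are dimensionless symmetric matrices. Loops built on these operators respect this counting. For example, $O_{-j}$ with $j\le p$ carries only $\kappa^{p-j}$. Joining its factors $D^\dagger$ to cubic vertices replaces each $D^\dagger/\Lambda^3$ by $fq^2/\Lambda^3$ times loop factors, where $q\le\Lambda$ is the scale in the loop. Each replacement restores one power of $\kappa$.

The potential is now $W-2fv_\eta v_\rho v_\chi\cos\theta$, and Eq.~(\ref{F}) gives
\be
m_A^2=f\left(\frac{v_\rho v_\chi}{v_\eta}+\frac{v_\eta v_\chi}{v_\rho}+\frac{v_\eta v_\rho}{v_\chi}\right).
\label{mA}
\ee
It follows that
\be
r\equiv\frac{\delta}{\kappa}=\frac{v^2v_\chi^2+v_\eta^2v_\rho^2}{m_A^2\Lambda^2},
\ee
which is small whenever $A$ is well above the electroweak scale. This ratio controls the infinite sum. For $k\le0$ we have $|k+p|\ge p-|k|$, and for $k\ge2$ we have $|k+p|\ge(p+2)-(k-2)$. Therefore
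\be
\kappa^{|k+p|}m_k\le\kappa^pm_0\,r^{|k|}\quad(k\le0),\qquad
\kappa^{|k+p|}m_k\le\kappa^{p+2}m_2\,r^{k-2}\quad(k\ge2).
\label{tails}
\ee
Summing the two geometric series, with $\|h_k\|\le\bar h$ for all $k$, we obtain
\be
M_\nu=\left(\frac f\Lambda\right)^p\left[h_0\frac{v_\eta^2}{\Lambda}+h_1\frac{fv_\eta v_\rho v_\chi}{\Lambda^3}+h_2\frac{f^2v_\rho^2v_\chi^2}{\Lambda^5}\right]+\Delta,
\label{main}
\ee
\be
\|\Delta\|\le\bar h\,\kappa^p\,(m_0+\kappa^2m_2)\,\frac{r}{1-r}.
\ee
This is our second main result. Every mass operator, of any dimension, is either displayed in Eq.~(\ref{main}) or included in the bound on $\Delta$.

A finite group is enough. If only the group generated by $e^{2\pi iX/n}$ is imposed, the exponent $|k+p|$ is replaced by the distance from $k+p$ to the nearest multiple of $n$. For $n\ge2p+4$ this distance is $p$, $p+1$ and $p+2$ for $k=0,1,2$. It changes by at most one when $k$ does, so Eqs.~(\ref{tails}) and (\ref{main}) still hold. The distance never exceeds $n/2$, so a suppression by $\kappa^p$ needs $n\ge2p$.

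It is instructive to compare with Ref.~\cite{review}. If $\eta$ has a large mass $M_\eta$, its VEV is induced, $v_\eta\simeq fv_\rho v_\chi/M_\eta^2$. For $M_\eta\approx\Lambda\approx M$ the three terms of Eq.~(\ref{main}) are comparable, and
\be
m_\nu\sim\frac{f^{\,p+2}\,v_\rho^2v_\chi^2}{M^{\,p+5}} .
\ee
The formula of Ref.~\cite{review} has the scaling of the case $p=0$. With the VEV's used there and a unit coefficient, $m_\nu=0.05$ eV needs $f\approx0.1$ GeV for $p=0$, but $f\approx140$ GeV for $p=4$.

With the top quark in $Q_3$, a realistic example needs a large $v_\eta$. We take $v_\eta=165$ GeV, $v_\rho=55$ GeV, $v_\chi=3$ TeV and $\Lambda=5$ TeV. The bileptons are then near 1.4 TeV, above the limit of 1.3 TeV quoted in Ref.~\cite{morisi}. For $p=7$ and $f=130$ GeV we obtain
\be
M_\nu\simeq0.044\,h_0\mbox{ eV},\qquad m_A=1.14\mbox{ TeV}.
\label{example}
\ee
The $h_1$ term is smaller by $\kappa y/x=5\times10^{-3}$, the $h_2$ term by the square of this, and $\Delta$ by $r=8\times10^{-3}$. The charged lepton masses are $33\,y^e$ GeV. The symmetry is family blind, so $h_0$ is an arbitrary symmetric matrix, independent of $y^e$. Any neutrino spectrum and mixing can be reproduced, and the entries of $h_0$ for the heaviest state are of order one.

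The same parameter fixes the masses of the neutrinos and of the pseudoscalar. Eliminating $f$ between Eq.~(\ref{mA}) and the first term of Eq.~(\ref{main}), we find
\be
m_A^2\simeq\frac{v^2}{v_\eta v_\rho}\;v_\chi\Lambda\left(\frac{m_\nu\Lambda}{\|h_0\|\,v_\eta^2}\right)^{1/p}.
\label{relation}
\ee
For the VEV's above, $\|h_0\|=1$ and $m_\nu=0.05$ eV, the values $p=6,7,8$ give $f=72,\,133,\,209$ GeV and $m_A=0.85,\,1.15,\,1.45$ TeV. The unknown coefficient matters little. For $p=7$, changing it by a factor of 100 changes $m_A$ by a factor of 1.4.

\section{A tree level realization.}
\label{sec5}

The symmetry bounds the neutrino mass from above. To see that the power $\kappa^p$ can be attained with $h_0$ of order one, we use a chain of singlets at the cutoff, of the kind known as the multiple inverse seesaw~\cite{multiple}. Let $N_j$ be left-handed neutral singlets with $X=j$, where $j=-p/2,\,-p/2+1,\dots,p/2$, each in three families. Since $X(\ell)=p/2$, we can write
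\be
Y_{ab}\,N_{-p/2,a}\,\ell_b+\frac12\sum_{j,j',a}\left[M\,\delta_{j+j',0}+\mu\,(\delta_{j+j',1}+\delta_{j+j',-1})\right]N_{j,a}N_{j',a}+H.c.
\ee
The mass $M\approx\Lambda$ conserves $X$. The soft mass $\mu$ breaks it by one unit, as $f$ does, and we take the two to be of the same size.

The singlet mass matrix is ${\cal M}_{jj'}=T_{j,-j'}$, where $T$ is the tridiagonal matrix of order $p+1$ with $M$ on the diagonal and $\mu$ next to it. The entry that enters the seesaw formula is a corner of $T^{-1}$, whose minor is triangular. Hence
\be
({\cal M}^{-1})_{-p/2,-p/2}=\frac{(-\mu)^p}{\det T},\qquad
\det T=\prod_{s=1}^{p+1}\left(M+2\mu\cos\frac{s\pi}{p+2}\right)\simeq M^{p+1}.
\ee
To leading order in $v_\eta/M$ and $\mu/M$,
\be
M_\nu=-Y^TY\,\frac{v_\eta^2}{M}\left(-\frac\mu M\right)^p .
\ee
This is the first term of Eq.~(\ref{main}), and $Y^TY$ can be any symmetric matrix. The case $p=1$ is the inverse seesaw~\cite{iss}. For $p=7$, the soft mass lies at the electroweak scale.

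\section{Conclusions}
\label{sec6}

The Majorana mass operators of the minimal 3-3-1 model with three triplets form a single family, labeled by the number of $\epsilon$ tensors. This classification shows that the $Z_3$ and $Z_4$ mechanisms of Ref.~\cite{review} allow masses at least six orders of magnitude larger than intended. It also shows that the difficulty is general. An exact symmetry that suppresses the neutrino mass suppresses the pseudoscalar mass with it, as expressed by Eq.~(\ref{bound}). With the usual quark Yukawa couplings, an anomaly-free symmetry cannot separate the operators at all.

In regard to softly broken symmetries, the cubic coupling is the only breaking term available, and it suffices. Equation~(\ref{main}) gives sub-eV masses for an electroweak value of $f$, with all higher operators under control and no light scalar. For a given $p$, Eq.~(\ref{relation}) ties the pseudoscalar mass to the neutrino mass. In our examples it lies near 1 TeV.

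Some questions remain open. The integer $p$ is a choice of charges, and we have not derived it. Equation~(\ref{bound}) does not cover additional scalars with independent VEV's, and we treated the sextet only for anomaly-free groups. The inequality holds for family dependent charges, but we have not repeated the experimental analysis of the light pseudoscalar for each such choice. Finally, like every model with a TeV cutoff, this one needs a baryon symmetry to protect the proton and some further structure to suppress flavor and CP violation. The symmetry $X$ is compatible with baryon number, but it does not supply that flavor structure.

\end{document}
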